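\documentclass[a4paper,11pt]{revtex4}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[4]
\newcommand{\e}{\mathrm{e}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\dS}{\mathrm{dS}}

\begin{document}

\title{Horizon entropy consistent with the Clausius inequality in FLRW cosmology for general modified theories of gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
What is the entropy of the cosmological apparent horizon when the gravitational field equations are of higher than second order? The known answers depend on the whole expansion history, or change the definition of heat, or leave an entropy production of no definite sign. For any Lagrangian built from the metric and the Riemann tensor and regular on de Sitter space, in $(n+1)$ dimensions, we find an entropy in closed form that depends only on the instantaneous state. It equals the Wald entropy on de Sitter space and obeys an exact balance law, with the usual heat $\delta Q=-dE+WdV$, for every equation of state (EoS) and spatial curvature. In the flat universe we prove that it is the only possible solution of the Clausius inequality $dS\geq\delta Q/T$, and we give the necessary and sufficient condition for the inequality to hold. This yields an exact second law, for instance in every $F(R)$ gravity with $F''\geq0$ during accelerated expansion. For Lagrangians with derivatives of the curvature we obtain a criterion near de Sitter space, and show that the inequality together with stability allows at most one extra scalar mode. Finally, at any derivative order, we prove that the equality $TdS=-dE+WdV$ admits a state function exactly when $\rho=\rho(H)$, while the modified law $TdS=-dE+\rho dV$ admits one in no non-trivial theory.
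\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Black holes have an entropy and a temperature \cite{Bekenstein,Hawking}, and Einstein's equations can themselves be read as a thermodynamic relation on horizons \cite{Jacobson,Hayward}. In a Friedmann-Lema\^{i}tre-Robertson-Walker (FLRW) universe this relation is imposed on the apparent horizon, in the form
\begin{align}
TdS=-dE+WdV\, . \label{law-1}
\end{align}
Here $E=\rho V$ is the matter energy inside the horizon and $W=(\rho-p)/2$. In Einstein, Gauss-Bonnet and Lovelock gravity, Eq.~(\ref{law-1}) holds with an entropy that depends on the horizon radius alone \cite{CaiKim,AkbarCai,CaiCao}. The same is true whenever the first FLRW equation has the form $\rho=\rho(H)$ \cite{Wu,Sebastiani,NOPS25}, as in the cosmological gravities of \cite{MorenoMurcia} and in quasi-topological gravity \cite{Borissova}.

Most modified theories, including $F(R)$ gravity, are not of this type. Nojiri, Odintsov, Paul and SenGupta \cite{NOPS23} integrated Eq.~(\ref{law-1}) for a general theory. In order to cover every EoS, they did the same for a modified law,
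\begin{align}
TdS=-dE+\rho dV\, . \label{law-2}
\end{align}
Both entropies are integrals which in general can be evaluated only after the scale factor has been specified. In a later work \cite{NOPS25}, these authors argued that the first integral is not a state function once $\rho$ contains derivatives of $H$, and they restored integrability by changing the work term. In four dimensions the resulting entropy equals $3/(8\rho)$. It is the same function of the density in all such theories, and it is infinite in vacuum, for example during Starobinsky inflation.

Another approach keeps the Wald entropy \cite{Wald} and calls the mismatch in Eq.~(\ref{law-1}) an entropy production \cite{AkbarCaiFR,CaiCao,Wu}. Results with a definite sign are known for null horizons in $F(R)$ gravity \cite{JKM,EGJ}. On the apparent horizon, however, the mismatch is linear in the derivatives of $F'(R)$ and takes both signs. It can also be absorbed into the energy \cite{GongWang,Bamba}. Pai, Namboothiri and Mathew \cite{Pai} have recently stressed that no independent principle fixes this term, and asked whether it describes any real irreversibility (see \cite{Review} for a review).

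We are thus led to the following question:
\begin{itemize}
\item With the usual heat and temperature, does a general gravity theory have a horizon entropy that is a function of state and obeys the Clausius inequality? If so, is it unique?
\end{itemize}
In Sec.~\ref{sec-Riemann} we answer both parts for Lagrangians built from the Riemann tensor. The entropy is given in Eq.~(\ref{entropy}) and the exact condition in Eq.~(\ref{criterion}). In Sec.~\ref{sec-derivative} we include derivatives of the curvature, and in Sec.~\ref{sec-problem} we determine when the equalities (\ref{law-1}) and (\ref{law-2}) can hold. We set $G=\hbar=c=k_\mathrm{B}=1$ and use the mostly plus signature in $(n+1)$ dimensions, with $n\geq2$. Matter is minimally coupled and the Hubble parameter $H$ is positive. The universe is spatially flat except in Sec.~\ref{sec-curved}.

\section{Thermodynamics of apparent horizon and the reduced action}\label{sec-setup}

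We denote the radius of the apparent horizon by $r=1/H$. Its volume and area are $V=\Omega_nr^n$ and $A=n\Omega_nr^{n-1}$, where $\Omega_n$ is the volume of the unit $n$-ball. We use $N=\ln a$ as time and write
\begin{align}
D=\frac{d}{dN}\, ,\quad r_j=D^jr\, ,\quad \partial_j=\frac{\partial}{\partial r_j}\, ,\quad \epsilon=\frac{r_1}{r}=-\frac{\dot H}{H^2}\, ,
\end{align}
with $r_0=r$. The surface gravity $\kappa$ gives the temperature \cite{Hayward,AkbarCai}
\begin{align}
T=-\frac{\kappa}{2\pi}=\frac{1}{2\pi r}\left(1-\frac{\epsilon}{2}\right)\, . \label{temperature}
\end{align}
We keep its sign, so it agrees with the $|\kappa|/2\pi$ of \cite{NOPS23} for $\epsilon\leq2$. By the conservation law $D\rho=-n(\rho+p)$, the heat is $\delta Q=-dE+WdV=-(1-\epsilon/2)Vd\rho$. Hence
\begin{align}
\frac{\delta Q}{T}=q\,dN\, ,\qquad q=-\V D\rho=n\V(\rho+p)\, ,\qquad \V\equiv2\pi rV\, . \label{heat}
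\end{align}
This expression is regular at $T=0$, and it also follows from the heat and temperature of \cite{CaiKim}. The factor $\V$ is the volume of the round $(n+1)$-sphere of radius $r$, and it obeys $D\V=(n+1)\epsilon\V$.

We consider the action
\begin{align}
\mathcal{Z}=\int d^{n+1}x\sqrt{-g}\,\mathcal{L}\left(g_{\mu\nu},R_{\mu\nu\alpha\beta},\nabla_\lambda R_{\mu\nu\alpha\beta},\cdots\right)+\mathcal{Z}_\mathrm{mat}\, , \label{action}
\end{align}
with finitely many derivatives. In the time $N$ the metric is $ds^2=-r^2dN^2+\e^{2N}d\mathbf{x}^2$, so the horizon radius is also the lapse. Per unit comoving volume, the gravitational action is $\int\e^{nN}\ell\,dN$, where $\ell(r,r_1,\cdots,r_k)=r\mathcal{L}$ and $k\geq1$. Under a change of the lapse the matter action changes by $-\int\e^{nN}\rho\,\delta r\,dN$. The first FLRW equation is therefore
\begin{align}
\rho=\sum_{j=0}^k(-D-n)^j\,\partial_j\ell\, . \label{FLRW}
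\end{align}
The second one follows from the conservation law and the Bianchi identity. For $\mathcal{L}=R/16\pi$, with $R=n(n+1-2\epsilon)/r^2$, Eq.~(\ref{FLRW}) gives the expected $\rho=n(n-1)H^2/16\pi$.

We assume that $\ell$ is analytic on a connected open set $U$ which contains at least one de Sitter point $(r,0,\cdots,0)$. Any function $r(N)$ whose derivatives stay in $U$ will be called a \emph{history}. It solves the field equations for the conserved $\rho$ and $p$ determined by Eq.~(\ref{FLRW}). Thus a law holds for every (possibly time dependent) EoS when it holds on every history. By a \emph{state function} we mean a smooth function of finitely many $r_j$, or equivalently of $H,\dot H,\ddot H,\cdots$. Owing to Eq.~(\ref{FLRW}), this includes any dependence on $\rho$, $p$ and their derivatives. The Clausius inequality for a state function $S$ reads
\begin{align}
DS\geq q\, . \label{Clausius}
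\end{align}

One property of Eq.~(\ref{FLRW}) will be needed later. The second variation of the gravitational action, $\int\e^{nN}f\sum_j(\partial_j\rho)D^jg\,dN$, is symmetric in $f$ and $g$. This is the Helmholtz condition \cite{Olver}. Replacing $f$ by $\e^{-nN}f$, we get
\begin{align}
\int f\sum_j(\partial_j\rho)D^jg\,dN=\int g\sum_j(\partial_j\rho)(D-n)^jf\,dN \label{Helmholtz}
\end{align}
for every $g$ of compact support.

\section{Consistent entropy for general Lagrangians of the Riemann tensor}\label{sec-Riemann}

In this section $\mathcal{L}$ contains no derivatives of the curvature. The Riemann tensor of the FLRW metric is fixed by the two curvatures $1/r^2$ and $\ddot a/a=(1-\epsilon)/r^2$. Hence $\mathcal{L}$ reduces to a function $L(r,\epsilon)$, whose partial derivatives we denote by suffixes. We assume that, with every point $(r,\epsilon)$, the set $U$ contains the segment joining it to $(r,0)$, and that $\mathcal{L}$ is a smooth function of the Riemann tensor at these de Sitter points. One is free to restrict $U$, for example to the accelerating region $\epsilon<1$.

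With $\ell=rL$, Eq.~(\ref{FLRW}) becomes
\begin{align}
\rho=L+(1-\epsilon)L_\epsilon+J\, ,\qquad J\equiv rL_r-(n+1)L_\epsilon-DL_\epsilon\, . \label{FLRW-2}
\end{align}
On de Sitter space, maximal symmetry makes $\partial\mathcal{L}/\partial R_{\mu\nu\alpha\beta}$ proportional to $g^{\mu\alpha}g^{\nu\beta}-g^{\mu\beta}g^{\nu\alpha}$ (see e.g. \cite{Bueno}). To first order we therefore have $\delta\mathcal{L}=\lambda\,\delta R$ for some $\lambda(r)$. Since $R=n(n+1-2\epsilon)/r^2$, it follows that
\begin{align}
L_\epsilon(r,0)=-\frac{2n\lambda}{r^2}\, ,\qquad rL_r(r,0)=(n+1)L_\epsilon(r,0)\, . \label{dS-identity}
\end{align}
Thus $J$ vanishes on de Sitter space, where the Lagrangian and the density are
\begin{align}
L_\dS(r)=L(r,0)\, ,\qquad \rho_\dS(r)=L(r,0)+L_\epsilon(r,0)\, .
\end{align}
We measure the departure from this state by two functions,
\begin{align}
B\equiv&\,L_\dS-L+\epsilon L_\epsilon=\int_0^\epsilon u\,L_{\epsilon\epsilon}(r,u)\,du\, ,\nonumber\\
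C\equiv&\,L+(1-\epsilon)L_\epsilon-\rho_\dS=\int_0^\epsilon(1-u)\,L_{\epsilon\epsilon}(r,u)\,du\, . \label{BC}
\end{align}
In each line both expressions vanish at $\epsilon=0$ and have the same $\epsilon$ derivative. Note that $\rho=\rho_\dS+C+J$ and $B+C=L_\epsilon-L_\epsilon(r,0)$. With the help of Eq.~(\ref{dS-identity}),
\begin{align}
DB=\epsilon\left[rL_r(r,0)-rL_r+DL_\epsilon\right]=-\epsilon\left[(n+1)(B+C)+J\right]\, .
\end{align}
We then obtain the three identities
\begin{align}
D(\V L_\dS)=&\,(n+1)\epsilon\V\rho_\dS\, ,\nonumber\\
D(\V\rho)=&\,(n+1)\epsilon\V\rho-q\, ,\nonumber\\
D(\V B)=&\,-\epsilon\V\left[(n+1)C+J\right]\, . \label{three}
\end{align}
The terms in $\rho_\dS$ and $J$ cancel in the derivative of the combination
\begin{align}
S=2\pi rV\left[L_\dS-\rho-(n+1)\left(L_\dS-L+\epsilon L_\epsilon\right)\right]\, , \label{entropy}
\end{align}
and we are left with the exact balance law
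\begin{align}
DS=q+\sigma\, ,\qquad \sigma=n(n+1)\V\,\epsilon\,C(r,\epsilon)\, . \label{balance}
\end{align}
Eq.~(\ref{entropy}) is read off from the Lagrangian without any integration and without knowledge of $a(t)$. The entropy obtained from Eq.~(\ref{law-1}) in \cite{NOPS23} is $\int q\,dN=S-\int\sigma\,dN$, so all of its history dependence lies in $\sigma$.

A balance law alone does not single out an entropy, since any state function $G$ may be added to $S$ if $DG$ is added to $\sigma$. The Clausius inequality removes this freedom, as we now show by the method that Coleman and Noll introduced in continuum mechanics \cite{ColemanNoll}. Suppose that $S+G$ obeys Eq.~(\ref{Clausius}) on all histories, with $G=G(r,\cdots,r_m)$. Then
\begin{align}
\sum_{j=0}^m r_{j+1}\,\partial_jG+\sigma(r,\epsilon)\geq0\, . \label{CN}
\end{align}
If $m\geq1$, the variable $r_{m+1}$ can take any real value, and it appears only in the term $r_{m+1}\partial_mG$. Hence $\partial_mG=0$. Repeating the argument, we find $G=G(r)$, and Eq.~(\ref{CN}) becomes $\epsilon\,r\,dG/dr+\sigma\geq0$. Since $\sigma=O(\epsilon^2)$ and $\epsilon$ can have either sign, $G$ is constant. What remains is $\sigma\geq0$. The converse is immediate from Eq.~(\ref{balance}), and we arrive at our main result:
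\begin{itemize}
\item \emph{A state function obeying the Clausius inequality on all histories exists if and only if}
\begin{align}
\epsilon\int_0^\epsilon(1-u)\,L_{\epsilon\epsilon}(r,u)\,du\geq0\qquad\mbox{throughout } U\, . \label{criterion}
\end{align}
\emph{When it exists, it is given by Eq.~(\ref{entropy}) up to an additive constant.}
\end{itemize}

We note the following consequences.

(a) On de Sitter space $S=\V(L_\dS-\rho_\dS)$, which is minus the Euclidean action of the sphere \cite{GibbonsHawking}. By Eq.~(\ref{dS-identity}) it equals $4\pi\lambda A$, the Wald entropy.

(b) The Wald entropy of the moving horizon depends only on $r$ and $\epsilon$, whereas $\partial_2S=\V L_{\epsilon\epsilon}/r$. Hence the Wald entropy violates the Clausius inequality on some history unless $L_{\epsilon\epsilon}\equiv0$.

(c) Eq.~(\ref{criterion}) holds whenever $(1-\epsilon)L_{\epsilon\epsilon}\geq0$ on $U$. In the accelerating region it is thus enough that the Lagrangian be convex in $\dot H$ at fixed $H$.

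(d) In cosmic time, Eq.~(\ref{balance}) reads
\begin{align}
\dot S=2\pi nV\left[\rho+p+(n+1)\epsilon C\right]\, . \label{second-law}
\end{align}
Under Eq.~(\ref{criterion}), the null energy condition therefore gives the second law $\dot S\geq0$, with no expansion in the couplings or in $\epsilon$. Uniqueness, in contrast, relies on imposing Eq.~(\ref{Clausius}) for both directions of the heat flow.

\subsection{Case-I: Einstein and Gauss-Bonnet gravity}

If $L_{\epsilon\epsilon}\equiv0$, which characterizes the cosmological gravities of \cite{MorenoMurcia}, then $B=C=J=0$. No entropy is produced and $S=-\V L_\epsilon$. For $\mathcal{L}=(R+\widetilde\alpha\mathcal{G})/16\pi$, where the Gauss-Bonnet invariant is $\mathcal{G}=n(n-1)(n-2)(n+1-4\epsilon)/r^4$, we recover the known entropy \cite{AkbarCai},
\begin{align}
S=\frac{A}{4}\left[1+\frac{2(n-1)(n-2)\widetilde\alpha}{r^2}\right]\, .
\end{align}

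\subsection{Case-II: $(n+1)$ dimensional $F(R)$ and $F(R,\mathcal{G})$ gravity}

For $\mathcal{L}=F(R)/16\pi$ we have
\begin{align}
L_\epsilon=-\frac{nF'}{8\pi r^2}\, ,\qquad L_{\epsilon\epsilon}=\frac{n^2F''}{4\pi r^4}\, ,\qquad J=\frac{nDF'}{8\pi r^2}\, .
\end{align}
By Eq.~(\ref{FLRW-2}), the entropy (\ref{entropy}) can also be written as $S=-\V(L_\epsilon+J+nB)$. With $R_\dS=n(n+1)H^2$, this gives
\begin{align}
S=&\,\frac{A}{4}\left[F'(R)-\frac{F''(R)\dot R}{H}-\frac{F(R_\dS)-F(R)-F'(R)(R_\dS-R)}{2H^2}\right]\, , \label{S-FR}\\
\sigma=&\,\frac{n^2(n+1)}{2}AH^2\,\epsilon\int_0^\epsilon(1-u)\,F''\!\left(R_\dS-2nH^2u\right)du\, . \label{sigma-FR}
\end{align}
The condition $F''\geq0$, familiar from the Dolgov-Kawasaki instability \cite{Dolgov,Faraoni}, thus ensures the Clausius inequality for all $\epsilon\leq1$. Small values of $\epsilon$ show that $F''(R_\dS)\geq0$ is also necessary.

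If in addition $F'''\geq0$, the factor $F''$ in Eq.~(\ref{sigma-FR}) does not increase with $u$. For $1\leq\epsilon\leq2$, replacing it by its value at $u=1$ can then only lower the integral, which becomes $\epsilon(1-\epsilon/2)F''|_{u=1}\geq0$. In this case the inequality holds in the whole range $T\geq0$. If instead $F'''<0$, the estimate is reversed, and the inequality fails near $\epsilon=2$ whenever $U$ extends that far.

Eq.~(\ref{S-FR}) may be compared with two earlier results. First, take $n=3$, $F\propto R^m$ with $m\neq2$, and $a\propto t^{h_0}$. Then $\epsilon=1/h_0$ and $\sigma\propto r^{4-2m}$, so that
\begin{align}
\int q\,dN=S-\frac{\sigma}{(4-2m)\epsilon}=\frac{A}{4}F'(R)\left[1+\frac{(m-1)(2m-1)}{h_0(m-2)}\right]\, .
\end{align}
This is the combination found for that history in \cite{NOPS23}. Second, to first order about de Sitter space, the event horizon radius $r_\mathrm{e}$ obeys $\delta r=(1-D)\delta r_\mathrm{e}$, because $\dot r_\mathrm{e}=Hr_\mathrm{e}-1$. To this order Eq.~(\ref{S-FR}) equals $(1-D)(F'A_\mathrm{e}/4)$, with $A_\mathrm{e}$ the event horizon area. This has the form of the dynamical entropy of Hollands, Wald and Zhang \cite{HWZ,VisserYan}, which Eq.~(\ref{S-FR}) extends to FLRW universes far from de Sitter space.

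For $\mathcal{L}=F(R,\mathcal{G})/16\pi$, both arguments are linear in $\epsilon$, and
\begin{align}
L_{\epsilon\epsilon}=\frac{n^2}{4\pi r^4}\left(F_{RR}+2bF_{R\mathcal{G}}+b^2F_{\mathcal{G}\mathcal{G}}\right)\, ,\qquad b=2(n-1)(n-2)H^2\, .
\end{align}
Every convex $F(R,\mathcal{G})$ therefore obeys the Clausius inequality during accelerated expansion.

\subsection{Case-III: Quadratic and cubic gravity}

For $16\pi\mathcal{L}=R+\alpha R^2+\beta R_{\mu\nu}R^{\mu\nu}+\gamma R_{\mu\nu\alpha\beta}R^{\mu\nu\alpha\beta}$, we have $L_{\epsilon\epsilon}=n\mu/(8\pi r^4)$ with $\mu=4n\alpha+(n+1)\beta+4\gamma$. Hence
\begin{align}
\sigma=\frac{n(n+1)}{4}\,\mu AH^2\epsilon^2\left(1-\frac{\epsilon}{2}\right)\, ,
\end{align}
and the Clausius inequality holds for all $T\geq0$ exactly when $\mu\geq0$. In particular, for the Starobinsky model $F=R+\alpha R^2$ in $(3+1)$ dimensions,
\begin{align}
S=&\,\frac{\pi}{H^2}\left[1+2\alpha R-\frac{2\alpha\dot R}{H}-\frac{18\alpha\dot H^2}{H^2}\right]\, ,\nonumber\\
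\dot S=&\,\frac{8\pi^2}{H^3}(\rho+p)+144\pi\alpha\frac{\dot H^2}{H^3}\left(1+\frac{\dot H}{2H^2}\right)\, . \label{Starobinsky}
\end{align}
The production is proportional to $T$. For $\alpha\geq0$, the inequality in the form $TdS\geq-dE+WdV$ therefore holds on all histories, on both sides of the radiation era.

This property singles out the model. Let $n=3$, let $F$ be analytic on the real line, and suppose that some state function obeys $TdS\geq\delta Q$ on all histories. The argument below Eq.~(\ref{CN}) applies wherever $T\neq0$, and by continuity it again makes $G$ constant. Thus $T\sigma\geq0$. As $T$ changes sign at $\epsilon=2$, we need $C(r,2)=0$, which by Eq.~(\ref{BC}) means
\begin{align}
F(R_\dS)-F(0)=\frac{R_\dS}{2}\left[F'(R_\dS)+F'(0)\right]\qquad\mbox{for all } R_\dS>0\, .
\end{align}
The function $f=F-F(0)-F'(0)R$ then obeys $Rf'=2f$. Hence $F=F(0)+F'(0)R+\alpha R^2$, and small $\epsilon$ requires $\alpha\geq0$.

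There are also fourth order theories in which $\sigma$ itself is non-negative for every EoS. Take $n=3$ and $16\pi\mathcal{L}=R+\zeta(R^3+72\,\mathrm{tr}\hat R^3)$, where $\hat R^\mu{}_\nu$ is the traceless Ricci tensor. Since $\mathrm{tr}\hat R^3=-3\epsilon^3/r^6$, we find
\begin{align}
L_{\epsilon\epsilon}=\frac{162\zeta}{\pi r^6}(1-\epsilon)\, ,\qquad \sigma=1728\pi\zeta H^2\epsilon^2\left(3-3\epsilon+\epsilon^2\right)\, .
\end{align}
For $\zeta>0$, the second law holds in every expanding flat universe that obeys the null energy condition.

\subsection{Case-IV: In absence of heat flow}

If the matter is absent or is a cosmological constant, then $q=0$ and the entropy of \cite{NOPS23} is constant. The geometry can nevertheless evolve, and $S$ then changes at the rate $\sigma$. The meaning of this change is seen by regarding Eq.~(\ref{entropy}) as a function of $(r,\epsilon)$ at fixed $\rho$:
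\begin{align}
\left.\frac{\partial S}{\partial r}\right|_{\epsilon=0}=\frac{(n+1)\V}{r}(\rho_\dS-\rho)\, ,\qquad \frac{\partial S}{\partial\epsilon}=-(n+1)\V\epsilon L_{\epsilon\epsilon}\, .
\end{align}
A de Sitter solution is thus a stationary point of $S$, with the Hessian $(n+1)\V\,\mathrm{diag}(\rho_\dS'/r,\,-L_{\epsilon\epsilon})$. On the other hand, linearizing Eq.~(\ref{FLRW-2}) about it gives
\begin{align}
L_{\epsilon\epsilon}\,D(D+n)\delta r=r\rho_\dS'\,\delta r\, .
\end{align}
For $L_{\epsilon\epsilon}>0$, all solutions decay exactly when $\rho_\dS'<0$, that is, exactly when the de Sitter solution is a non-degenerate maximum of the entropy. In that case $\sigma$ describes the relaxation of the extra scalar mode towards equilibrium.

\subsection{Case-V: Spatially curved universe}\label{sec-curved}

For spatial curvature $K$, the horizon radius is $r=(H^2+K/a^2)^{-1/2}$. We keep the definition $\epsilon=Dr/r$. Then Eqs.~(\ref{temperature}) and (\ref{heat}) are unchanged. So is $L(r,\epsilon)$, because the two curvatures are still $1/r^2$ and $(1-\epsilon)/r^2$. Let
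\begin{align}
h=H^2r^2=1-Kr^2\e^{-2N}\, ,\qquad Dh=2(1-h)(1-\epsilon)\, .
\end{align}
The lapse is now $rh^{-1/2}$, and its derivative with respect to $r$ at fixed $N$ is $h^{-3/2}$. Varying $r$ in the action gives
\begin{align}
h^{-3/2}\rho=h^{-3/2}L+h^{-1/2}(rL_r-\epsilon L_\epsilon)-(D+n)\left(h^{-1/2}L_\epsilon\right)\, ,
\end{align}
or $\rho=\rho_\dS+C+hJ$. The identities (\ref{three}) remain valid, and they lead to $DS=q+\sigma$ with
\begin{align}
S=&\,\V\left[L_\dS-\rho-(n+1)hB\right]\, ,\nonumber\\
\sigma=&\,(n+1)\V\left\{\left[(n+1)h-1\right]\epsilon C+2(h-1)(1-\epsilon)B\right\}\, . \label{curved}
\end{align}
State functions may now depend on $h$, so the argument below Eq.~(\ref{CN}) first gives $G=G(r,h)$. If we also require the entropy to be constant in time on de Sitter space, then $\partial G/\partial h=0$, and $G$ is constant as before. With this requirement, Eq.~(\ref{curved}) is the only candidate and $\sigma\geq0$ is the exact criterion.

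In an open universe ($h>1$), the conditions $L_{\epsilon\epsilon}\geq0$ and $\epsilon\leq1$ again suffice. In a closed universe the range is restricted, since $\sigma=(n+1)\V L_{\epsilon\epsilon}\epsilon^2[(n+2)h-2]+O(\epsilon^3)$. For $L_{\epsilon\epsilon}>0$ the inequality fails when $h<2/(n+2)$, that is, close to a bounce or a turnaround.

\section{Consistent entropy for Lagrangians with derivatives of the curvature}\label{sec-derivative}

We now return to the general action (\ref{action}) and ask whether the Clausius inequality can hold near a de Sitter point of radius $r_*$. Write $y=(r_1,\cdots,r_k)$ and $\V'=d\V/dr>0$. In the Appendix we construct a state function $S^{(1)}$ with
\begin{align}
DS^{(1)}=q+\sigma^{(1)}(r,y)\, ,\qquad \sigma^{(1)}=O(|y|^2)\, . \label{general-balance}
\end{align}
The sign of the production is controlled by the linear response $\delta\rho=\chi(D)\delta r$. We define the polynomials
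\begin{align}
\chi(s)=\sum_j\partial_j\rho(r_*,0,\cdots,0)\,s^j\, ,\qquad \Gamma(\omega)=-\frac{\mathrm{Im}\,\chi(i\omega)}{\omega}\, .
\end{align}
Eq.~(\ref{Helmholtz}) gives $\chi(-s)=\chi(s-n)$, so $\chi$ is a polynomial in $s(s+n)$. Each of its factors $s(s+n)+m^2r_*^2$ is the Klein-Gordon operator of a homogeneous scalar mode of mass $m$. By Eq.~(\ref{FLRW}), the coefficient of $[s(s+n)]^k$ is $(-1)^k\partial_k^2\ell$. Therefore $\Gamma$ is an even polynomial,
\begin{align}
\Gamma(\omega)=kn\,(\partial_k^2\ell)\,\omega^{2k-2}+\mbox{lower powers}\, . \label{Gamma-top}
\end{align}

Consider the periodic history $r=r_*+\eta\cos\omega N$, with $\omega>0$ and small $\eta$. Over one period, an integration by parts gives
\begin{align}
\oint q\,dN=\oint\delta\rho\,D\V\,dN=-\pi\V'\eta^2\,\omega\Gamma(\omega)+O(\eta^3)\, . \label{cycle}
\end{align}
Any state function returns to its initial value, so the Clausius inequality requires $\Gamma\geq0$.

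Conversely, suppose that $\Gamma>0$ for all real $\omega$ and that $\partial_k^2\ell\neq0$ at the de Sitter point. We use spectral factorization, as in the theory of dissipative systems \cite{Willems}. By Eq.~(\ref{Gamma-top}), the polynomial $\Gamma-\delta\sum_{l=1}^k\omega^{2l-2}$ is still positive for a small $\delta>0$. In the variable $s=i\omega$, its roots avoid the imaginary axis and are symmetric under $s\to-s$ and under complex conjugation. Collecting those in the left half plane, we can write it as $|Y(i\omega)|^2$, with a real polynomial $Y$ of degree $k-1$. The quadratic form
\begin{align}
\widetilde M(y)=\V'(r_*)\left\{\left[Y(D)r_1\right]^2+\delta\sum_{l=1}^kr_l^2\right\}
\end{align}
is positive definite, and its integral over the periodic history is $\pi\V'\eta^2\omega\Gamma$.

Let $M(y)$ be the quadratic part of $\sigma^{(1)}(r_*,y)$. By Eqs.~(\ref{general-balance}) and (\ref{cycle}), it has the same integral for every $\omega$. As shown in the Appendix, this implies $\widetilde M=M+DG$, where $G$ is a quadratic form in $r_1,\cdots,r_{k-1}$. Hence
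\begin{align}
D\left(S^{(1)}+G\right)-q=\widetilde M(y)+O\left(|r-r_*||y|^2+|y|^3\right)\, ,
\end{align}
which is non-negative in a full neighborhood of the de Sitter point. We have proved the following:
\begin{itemize}
\item \emph{For the Clausius inequality to have a solution near a de Sitter point, it is necessary that $\Gamma\geq0$ for all real $\omega$. It is sufficient that $\Gamma>0$ for all real $\omega$ and $\partial_k^2\ell\neq0$. The inequality then holds for the full nonlinear equations in a neighborhood of that point.}
\end{itemize}

This restricts the field content. Suppose that all homogeneous perturbations at fixed $\rho$ decay, so that every root $s_a$ of $\chi$ has a negative real part. The phase of each factor $i\omega-s_a$ then increases with $\omega$. As $\omega$ goes from $0$ to $\infty$, $\chi(i\omega)$ starts on the real axis and its phase grows by $(\pi/2)\deg\chi$. If $\deg\chi\geq4$, its imaginary part takes both signs, and $\Gamma\geq0$ fails. Therefore \emph{a stable de Sitter solution is compatible with the Clausius inequality only if it has at most one extra homogeneous scalar mode.}

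As an example, take $n=3$ and $16\pi\mathcal{L}=R+\alpha R^2-\xi\nabla_\mu R\nabla^\mu R$. Using $\delta R=-6H^3(D+4)\delta r$ and writing $x=s(s+3)$, we get
\begin{align}
\chi=-\frac{3H^3}{4\pi}\left[1+6\alpha H^2x-6\xi H^4x(x-4)\right]\, ,\qquad \Gamma=\frac{27H^5}{2\pi}\left[\alpha+2\xi H^2(\omega^2+2)\right]\, .
\end{align}
For $\xi<0$ no entropy obeys the inequality. For $\xi>0$ and $\alpha+4\xi H^2>0$ such an entropy exists, but $\chi$ has a positive root and the de Sitter solution is unstable.

\section{Problem with the equilibrium laws (\ref{law-1}) and (\ref{law-2})}\label{sec-problem}

It remains to ask when entropy production can be avoided altogether. For Eq.~(\ref{law-1}), the answer $\rho=\rho(H)$ was put forward in \cite{NOPS25}, on the ground that otherwise $\V d\rho$ is not a closed form in the variables $H,\dot H,\cdots$. That argument is not sufficient, because a history is not an arbitrary curve in these variables: it obeys $dr_j=r_{j+1}dN$. For instance, with any constant $\nu$, the pair
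\begin{align}
\rho=\frac{n(n-1)}{16\pi}H^2+\nu D^2\V\, ,\qquad S=\frac{A}{4}-\nu\left[\V D^2\V-\frac12(D\V)^2\right] \label{counterexample}
\end{align}
obeys $DS=q$ on every history, although $\rho$ contains $\ddot H$. A proof must therefore use the fact that $\rho$ comes from an action.

Both laws have the form
\begin{align}
DS=-X(r,r_1)\,D\rho\, , \label{X-law}
\end{align}
with $X=\V$ for Eq.~(\ref{law-1}) and $X=\V/(1-\epsilon/2)$ for Eq.~(\ref{law-2}). Using $|T|$ in place of $T$ only changes the sign of $X$ for $\epsilon>2$, and does not affect what follows. We assume that a state function obeys Eq.~(\ref{X-law}) on some non-empty open set of states. This set may be small; it may, for example, contain only matter obeying a chosen energy condition.

Take a short piece of any history in this set, and vary it by a $\delta r$ that vanishes near the ends. Then $\int XD\rho\,dN$ does not change, so $\int(\delta X\,D\rho-\delta\rho\,DX)\,dN=0$. Using Eq.~(\ref{Helmholtz}) with $f=DX$ and $g=\delta r$, we obtain the integrability condition
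\begin{align}
(\partial_0X)D\rho-D\left[(\partial_1X)D\rho\right]=\sum_j(\partial_j\rho)(D-n)^jDX\, . \label{master}
\end{align}

\subsection{The law $TdS=-dE+WdV$}

For $X\propto r^{n+1}$, Eq.~(\ref{master}) becomes
\begin{align}
\sum_{j=1}^{2k}w_j\,\partial_j\rho=0\, ,\qquad w_j=r^{-n}(D-n)^j(r^nr_1)-r_{j+1}\, . \label{flow}
\end{align}
By analyticity, this identity extends from the open set to all states, including those near a de Sitter point. The variable $r_{j+1}$ cancels in $w_j$, which is a polynomial in $r_1,\cdots,r_j$ of the form
\begin{align}
w_j=-jn\,r_j+(\mbox{terms linear in } r_1,\cdots,r_{j-1})+(\mbox{terms of degree}\geq2)\, .
\end{align}
At fixed $r$, consider the auxiliary flow $dr_j/d\tau=w_j$, $1\leq j\leq2k$. The origin is a fixed point. The linearized flow there is triangular, with eigenvalues $-n,-2n,\cdots,-2kn$, so all nearby trajectories converge to the origin. Eq.~(\ref{flow}) says that $\rho$ is constant along them. Hence $\rho(r,r_1,\cdots)=\rho(r,0,\cdots,0)$ near the de Sitter point, and by analyticity $\partial_j\rho\equiv0$ for all $j\geq1$. Conversely, if $\rho=\rho(r)$, then $S=-\int\V d\rho$ is a state function. Thus:
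\begin{itemize}
\item \emph{For the action (\ref{action}), Eq.~(\ref{law-1}) is obeyed by a state function on an open set of states if and only if the first FLRW equation contains no derivative of $H$.}
\end{itemize}

Regularity at a de Sitter point is essential here. Let $z=(aH)^n$ and define a reduced Lagrangian by $\e^{nN}\ell\,dN=(r_{zz}/r_z^2)^2dz$, where the suffixes denote derivatives along the history. It is singular at $\dot H=0$, and its $\rho$ contains $r_4$. It is invariant under shifts of $z$, and so it admits an exact entropy, as explained in the Appendix.

\subsection{The law $TdS=-dE+\rho dV$}

Now let $X$ be any smooth function with $\partial_1X\neq0$, as is the case for Eq.~(\ref{law-2}). Suppose that the right-hand side of Eq.~(\ref{FLRW}) is not a constant, and let $m$ be the largest index with $\partial_m\rho\not\equiv0$. By analyticity, $\partial_m\rho\neq0$ somewhere in the open set under consideration.

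If $m\geq1$, the coefficient of $r_{m+2}$ in Eq.~(\ref{master}) is $-\partial_1X\,\partial_m\rho$ on the left and $+\partial_1X\,\partial_m\rho$ on the right, which is a contradiction. If $m=0$, then $DS=-Xr_1\,d\rho/dr$ contains none of $r_2,r_3,\cdots$, so locally $S=S(r)$. It follows that $X\,d\rho/dr=-dS/dr$ is independent of $r_1$, again a contradiction. Thus:
\begin{itemize}
\item \emph{Eq.~(\ref{law-2}) is not obeyed by any state function on any open set of states, in any theory (\ref{action}) whose first FLRW equation is not simply $\rho=\mathrm{constant}$.}
\end{itemize}
This includes Einstein's gravity. The entropy $A/|4-n-np/\rho|$ found for that case in \cite{NOPS23} obeys Eq.~(\ref{law-2}) while $p/\rho$ is constant, and no state function extends it to a general varying EoS.

\section{Conclusion}

We have replaced the history dependent entropy of the apparent horizon by a function of state, keeping the usual heat and temperature. For Lagrangians built from the Riemann tensor it is given by Eq.~(\ref{entropy}), or by Eq.~(\ref{curved}) with spatial curvature. The Clausius inequality fixes both the entropy and its production, and so supplies the kind of principle that was found lacking in \cite{Pai}. The production vanishes for the theories with second order FLRW equations. In convex theories it is non-negative during flat or open accelerated expansion, where it gives an exact second law. Keeping an equality instead is possible only when $\rho=\rho(H)$, and the modified law (\ref{law-2}) does not remove this obstruction.

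Our results concern metric theories with minimally coupled matter in an expanding FLRW universe, and they do not include the entropy of the matter. The criterion (\ref{criterion}) is a real restriction, which some theories violate during decelerated expansion. With derivatives of the curvature, we have established the inequality only near de Sitter space. The cases where $\Gamma$ has a real zero without changing sign, or where $\partial_k^2\ell$ vanishes, remain open.

\section{Appendix}

We first derive Eq.~(\ref{general-balance}). Define the momenta $P_j=\sum_{i=j}^k(-D-n)^{i-j}\partial_i\ell$. They obey $P_0=\rho$, $P_{k+1}=0$ and $(D+n)P_{j+1}=\partial_j\ell-P_j$. For any function $\phi$,
\begin{align}
D\left[P_{j+1}(D-n)^j\phi\right]=(\partial_j\ell-P_j)(D-n)^j\phi+P_{j+1}(D-n)^{j+1}\phi\, .
\end{align}
In the sum over $j=0,\cdots,k$, all the momenta on the right cancel except in the term $-\rho\phi$. Taking $\phi=D\V$ and using $q=\rho D\V-D(\V\rho)$, we find $DS^{(0)}=q+\sigma^{(0)}$, where
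\begin{align}
S^{(0)}=&\,\V'\ell-\V\rho-\sum_{j=1}^kP_j(D-n)^{j-1}D\V\, ,\nonumber\\
\sigma^{(0)}=&\,D(\V'\ell)-\sum_{j=0}^k(\partial_j\ell)(D-n)^jD\V\, . \label{app-balance}
\end{align}
The two terms containing $r_{k+1}$ cancel in $\sigma^{(0)}$. It is therefore a function of $(r,y)$, and it vanishes at $y=0$. Write $\sigma^{(0)}=\sum_{j=1}^kb_j(r)r_j+O(|y|^2)$. Then
\begin{align}
S^{(1)}=S^{(0)}-\int b_1dr-\sum_{j=2}^kb_jr_{j-1}
\end{align}
obeys Eq.~(\ref{general-balance}).

Eq.~(\ref{app-balance}) is an instance of Noether's identity \cite{Olver}. Under a vector field $\theta\,\partial_N$ acting at fixed $r$, the form $\e^{nN}\ell\,dN$ changes by $[D(\theta\e^{nN}\ell)-\e^{nN}\sum_j(\partial_j\ell)D^j(\theta r_1)]\,dN$. For $\theta=\e^{-nN}\V'$ this is $\sigma^{(0)}dN$, and $\theta\,\partial_N$ is a constant multiple of $\partial_z$, with $z=\e^{nN}/r^n$. Hence $\sigma^{(0)}=0$ for any reduced action that is invariant under shifts of $z$, as used in Sec.~\ref{sec-problem}.

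Finally, we prove the statement on quadratic forms used in Sec.~\ref{sec-derivative}. We have $r_ir_{i+1}=D(r_i^2/2)$, and $r_ir_j=D(r_ir_{j-1})-r_{i+1}r_{j-1}$ for $j\geq i+2$. By repeated use of these relations, any quadratic form in $r_1,\cdots,r_k$ with constant coefficients equals $\sum_{l=1}^kc_lr_l^2$ plus the derivative of a quadratic form in $r_1,\cdots,r_{k-1}$. Its integral over one period of $r=r_*+\eta\cos\omega N$ is $\pi\eta^2\sum_lc_l\omega^{2l-1}$, and this function of $\omega$ determines all the $c_l$. Two forms with the same integral for all $\omega$ thus differ by such a derivative.

\begin{thebibliography}{99}

\bibitem{Bekenstein} J.~D.~Bekenstein, Phys. Rev. D \textbf{7} (1973), 2333.

\bibitem{Hawking} S.~W.~Hawking, Commun. Math. Phys. \textbf{43} (1975), 199.

\bibitem{Jacobson} T.~Jacobson, Phys. Rev. Lett. \textbf{75} (1995), 1260 [gr-qc/9504004].

\bibitem{Hayward} S.~A.~Hayward, Class. Quant. Grav. \textbf{15} (1998), 3147 [gr-qc/9710089].

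\bibitem{CaiKim} R.~G.~Cai and S.~P.~Kim, JHEP \textbf{02} (2005), 050 [hep-th/0501055].

\bibitem{AkbarCai} M.~Akbar and R.~G.~Cai, Phys. Rev. D \textbf{75} (2007), 084003 [hep-th/0609128].

\bibitem{CaiCao} R.~G.~Cai and L.~M.~Cao, Phys. Rev. D \textbf{75} (2007), 064008 [gr-qc/0611071].

\bibitem{Wu} S.~F.~Wu, B.~Wang and G.~H.~Yang, ``Thermodynamics on the apparent horizon in generalized gravity theories,'' arXiv:0711.1209.

\bibitem{Sebastiani} L.~Sebastiani, ``First law of thermodynamics and entropy of FLRW universe in modified gravity,'' arXiv:2307.04509.

\bibitem{NOPS25} S.~Nojiri, S.~D.~Odintsov, T.~Paul and S.~SenGupta, ``Modified gravity as entropic cosmology,'' arXiv:2503.19056.

\bibitem{MorenoMurcia} J.~Moreno and \'A.~J.~Murcia, ``Cosmological higher-curvature gravities,'' arXiv:2311.12104.

\bibitem{Borissova} J.~Borissova and J.~Magueijo, ``Unified first law and thermodynamics of apparent horizons in quasi-topological gravity,'' arXiv:2612.21160.

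\bibitem{NOPS23} S.~Nojiri, S.~D.~Odintsov, T.~Paul and S.~SenGupta, ``Horizon entropy consistent with FLRW equations for general modified theories of gravity and for all EoS of the matter field,'' arXiv:2307.05011.

\bibitem{Wald} R.~M.~Wald, Phys. Rev. D \textbf{48} (1993), R3427 [gr-qc/9307038].

\bibitem{AkbarCaiFR} M.~Akbar and R.~G.~Cai, Phys. Lett. B \textbf{648} (2007), 243 [gr-qc/0612089].

\bibitem{JKM} T.~Jacobson, G.~Kang and R.~C.~Myers, Phys. Rev. D \textbf{52} (1995), 3518 [gr-qc/9503020].

\bibitem{EGJ} C.~Eling, R.~Guedens and T.~Jacobson, Phys. Rev. Lett. \textbf{96} (2006), 121301 [gr-qc/0602001].

\bibitem{GongWang} Y.~Gong and A.~Wang, Phys. Rev. Lett. \textbf{99} (2007), 211301 [arXiv:0704.0793].

\bibitem{Bamba} K.~Bamba, C.~Q.~Geng and S.~Tsujikawa, Phys. Lett. B \textbf{688} (2010), 101.

\bibitem{Pai} V.~A.~Pai, V.~S.~Namboothiri and T.~K.~Mathew, ``Subtleties in non-equilibrium horizon thermodynamics of modified gravity theories,'' arXiv:2604.04731.

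\bibitem{Review} E.~N.~Saridakis, G.~G.~Luciano, A.~Lymperis and E.~C.~Telali, arXiv:2609.28331.

\bibitem{Olver} P.~J.~Olver, \emph{Applications of Lie Groups to Differential Equations}, 2nd ed., Springer (1993), Chapters 4 and 5.

\bibitem{Bueno} P.~Bueno, P.~A.~Cano, V.~S.~Min and M.~R.~Visser, Phys. Rev. D \textbf{95} (2017), 044010 [arXiv:1610.08519].

\bibitem{ColemanNoll} B.~D.~Coleman and W.~Noll, Arch. Ration. Mech. Anal. \textbf{13} (1963), 167.

\bibitem{GibbonsHawking} G.~W.~Gibbons and S.~W.~Hawking, Phys. Rev. D \textbf{15} (1977), 2752.

\bibitem{Dolgov} A.~D.~Dolgov and M.~Kawasaki, Phys. Lett. B \textbf{573} (2003), 1.

\bibitem{Faraoni} V.~Faraoni, Phys. Rev. D \textbf{74} (2006), 104017.

\bibitem{HWZ} S.~Hollands, R.~M.~Wald and V.~G.~Zhang, Phys. Rev. D \textbf{110} (2024), 024070 [arXiv:2402.00818].

\bibitem{VisserYan} M.~R.~Visser and Z.~Yan, ``Properties of dynamical black hole entropy,'' arXiv:2403.07140.

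\bibitem{Willems} J.~C.~Willems, Arch. Ration. Mech. Anal. \textbf{45} (1972), 321 and 352.

\end{thebibliography}
\end{document}
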